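\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newtheorem{dummy}{anything}[section]
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem{Proposition}[dummy]{Proposition}
\newtheorem{Corollary}[dummy]{Corollary}
\newtheorem{Remark}[dummy]{Remark}
\newtheorem{Problem}[dummy]{Problem}
\newtheorem{para}[dummy]{}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof: \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmcr}{\R^m_{\scriptscriptstyle\nearrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diam}{{\rm diam}}

\title{The least integral point of a typical chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
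\maketitle

\begin{abstract}\noindent
Generic polygon spaces with $m$ sides are classified by the chambers of the
arrangement $\pm a_1\pm\cdots\pm a_m=0$. These chambers are also the Boolean
threshold functions of $m-1$ variables. Some of them contain no integral point
of norm below $m^{m/2}2^{-O(m)}$. We determine what happens for a typical
chamber: the least $\ell_1$-norm of an integral point has the exact order
$m2^m$, and the margin has the exact order $2^{-m}$. The linear programming
relaxation has the smaller order $\sqrt m\,2^m$, so the integrality conjecture
of Hausmann and Rodriguez fails for almost every chamber. The proof uses a new
bound for the least singular value of a random sign matrix.
\end{abstract}

\section{Introduction}\label{intro}

Let $Q=\{-1,1\}^m$. The $2^{m-1}$ hyperplanes $y^\perp$, $y\in Q$, are called
{\it walls}, and the components of their complement in $\R^m$ are the
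{\it chambers} of $\R^m$. Their non-empty traces on
$$\rmcr=\{a\in\R^m\mid 0<a_1\le\cdots\le a_m\}$$
are the chambers of $\rmcr$. A vector lying on no wall is {\it generic}.

Hausmann and Rodriguez \cite{HR} decomposed the space of clouds of $m$ points
in $\R^d$ by means of the spaces ${\cal N}^m_d(a)$ of polygons with side
lengths $a$. For generic $a$, such a space depends only on the chamber of $a$.
Conversely, for $m\ge5$, the manifold ${\cal N}^m_3(a)$ determines the chamber
of $a\in\rmcr$ \cite{FHS}. Chambers have a second meaning. The rule
$x\mapsto{\rm sign}(a_1x_1+\cdots+a_{m-1}x_{m-1}+a_m)$ identifies the chambers
of $\R^m$ with the {\it threshold functions} on $\{-1,1\}^{m-1}$, and the
integral points of a chamber are the integer weights of the function.

The first problem of \cite{HR} is to describe the set of chambers. They are
listed there for $m\le9$, each chamber $\alpha$ being given by an integral
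point $a_{\min}(\alpha)$ of least $\ell_1$-norm. This point was found by
minimizing $|a|_1$ on the polyhedron
$$P(\alpha)=\{a\in\alpha\mid |\ip ya|\ge1\hbox{ for all }y\in Q\},$$
which contains all the integral points of $\alpha$. The optimum always came
out integral, and Conjecture c) of \cite[\S\,4]{HR} asserts that all the
vertices of $P(\alpha)$ are integral. Two questions arise for large $m$.
\begin{enumerate}
\item How large is $a_{\min}(\alpha)$?
\item How close is it to the optimum of the linear program?
\end{enumerate}

For the worst chamber, Question 1 has a classical answer. One always has
$|a_{\min}(\alpha)|_1\le m^{m/2}2^{O(m)}$ \cite{MTT}, and H\aa stad \cite{Ha}
and Alon and V\~u \cite{AV} constructed chambers which need
$m^{m/2}2^{-O(m)}$. For a typical chamber, a lower bound comes from counting.
After the work of Zuev \cite{Zu} and of Kahn, Koml\'os and Szemer\'edi
\cite{KKS}, Xie \cite{Xi} recently proved that the number of chambers of
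$\R^m$ is
\begin{equation}\label{count}
T=(2+o(1))\binom{2^{m-1}-1}{m-1}.
\end{equation}
Hence $|a_{\min}(\alpha)|_1\ge c\,2^m$ for almost all $\alpha$. As far as we
know, no upper bound for almost all chambers was available beyond that of the
worst case, not even one of the form $2^{O(m)}$. Our main result gives the
exact order, which is neither of these two bounds.

\medskip\noindent{\bf Theorem A }\ {\sl
For every $\eps>0$ there is $K$ such that, for $m$ large, all but a proportion
$\eps$ of the chambers $\alpha$ of $\rmcr$ satisfy
$$K^{-1}\,m\,2^m\ \le\ |a_{\min}(\alpha)|_1\ \le\ K\,m\,2^m .$$
The same is true for the chambers of $\R^m$.}
\medskip

Thus almost every threshold function can be realized with $m+O(\log m)$ bits
per weight, against $\frac12m\log_2m$ in the worst case. In terms of polygons,
for almost every diffeomorphism type of generic ${\cal N}^m_3(a)$, the least
perimeter of a generic integral length vector producing it has order $m2^m$.

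To answer Question 2, define the {\it margin} and the {\it fractional weight}
of $\alpha$ by
$$r(\alpha)=\sup_{a\in\alpha}\ \min_{y\in Q}\frac{|\ip ya|}{|a|},
\qquad w(\alpha)=\inf_{a\in P(\alpha)}|a|_1 ,$$
where $|a|$ is the Euclidean norm.

\medskip\noindent{\bf Theorem B }\ {\sl
For every $\eps>0$ there is $K$ such that, for $m$ large, all but a proportion
$\eps$ of the chambers $\alpha$ of $\rmcr$ (or of $\R^m$) satisfy
$$K^{-1}2^{-m}\le r(\alpha)\le K2^{-m},\qquad
K^{-1}\sqrt m\,2^m\le w(\alpha)\le K\sqrt m\,2^m .$$}

The linear program therefore misses $|a_{\min}(\alpha)|_1$ by a factor of
order $\sqrt m$. In particular, {\sl the proportion of chambers for which
Conjecture c) of \cite{HR} holds tends to $0$.}

A chamber of small margin gives rise to a nearly singular sign matrix. Let $M$
be an $m\times m$ matrix of independent uniform signs and let $s(M)$ be its
least singular value. Call $M$ {\it reduced} if no two of its rows, and no two
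of its columns, are equal up to sign.

\medskip\noindent{\bf Theorem C }\ {\sl
There is an absolute constant $C$ such that, uniformly in $t\ge0$,
$$\PP\big(M\hbox{ is reduced and }s(M)\le t/\sqrt m\,\big)\ \le\
Ct+o(m)\,2^{-m}.$$}

Bounds of this form were obtained with the additive term $e^{-cm}$ by Rudelson
and Vershynin \cite{RV1}, and with $(\frac12+o(1))^m$ by Tikhomirov \cite{Ti}.
Hu, Song and Wu \cite{HSW} reached $m^{1+\eps}2^{-m}$, and so settled the
singularity conjecture. See \cite{Go} for the sharp coefficient of $t$. Our
gain over \cite{HSW} is small, but it is the one we need: there are about
$2^m/m$ times as many $m$-sets of walls as there are chambers, so only a term
$o(m)2^{-m}$ is negligible.

The method for Theorem C differs from that of \cite{HSW}. We project $Q$ to a
three-dimensional space and compare, in $L^2$, the numbers of points in slabs
of two widths. Comparisons of this kind go back to Roth's work on Heilbronn's
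problem and are now known as the high-low method \cite{GSW,CPZ}. The upper
bound of Theorem A is obtained by rounding with Spencer's theorem, an idea
used for random polytopes in \cite{CV}. The lower bound requires excluding
integral vectors of length $\sqrt m\,2^m$ near the kernel of a sign matrix.
We reduce this, by a packing argument, to lengths $e^{cm}$, where the method
of \cite{RV1} applies.

Section \ref{Sran} collects estimates on random sign matrices, and Theorem C
is proved in Section \ref{SC}. In Section \ref{SB} we attach sets of walls to
chambers and prove Theorem B. Section \ref{SA} contains the proof of Theorem A,
and Section \ref{Srem} some remarks and problems.

\section{Random sign matrices}\label{Sran}

We set $N=2^m$ and assume throughout that $m$ is large. The letters $c,C$
denote positive absolute constants, which may change from line to line. Random
matrices have independent uniform sign entries, and $M$ is always $m\times m$.
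The letter $y$ denotes an independent uniform point of $Q$, and $\PP_y$, $\EE_y$
refer to $y$ alone. If $A$ has $m$ columns and at most $m$ rows, we put
$s(A)=\min_{|u|=1}|A^Tu|$.

Fix a small absolute constant $\kappa>0$. A vector $a\in\R^m-\{0\}$ is
{\it spread} if $|a_j|\ge\kappa|a|/\sqrt m$ for at least $\kappa m$ indices $j$.

\begin{para}\label{quoted} Quoted results. \rm
We use the standard fact that $\PP(\|M\|>K_0\sqrt m)\le8^{-m}$ for some absolute
$K_0\ge1$, and the four results below.

\smallskip\noindent(Q1) \cite[Theorem A]{Ti}
$\ \PP(s(M)\le t/\sqrt m)\le Ct+0.7^m$ for all $t\ge0$.

\smallskip\noindent(Q2) \cite[Theorem 4.1]{RV2}
If $H$ is the row space of a random $(m-3)\times m$ matrix, then
$\PP(\dist(y,H)\le s)\le Cs^3+e^{-cm}$ for all $s\ge0$.

\smallskip\noindent(Q3) \cite[Theorem 1.5]{JSS}
There are $\delta,\rho,\eta>0$ such that, for $0\le\tau\le1$, the following
event has probability at most $m(m-1)/N+(\tau+1/N)e^{-\eta m}$: one has
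$|Mv|\le\tau$ for some unit vector $v$ having $(1-\delta)m$ coordinates within
$\rho/\sqrt m$ of a common value.

\smallskip\noindent(Q4) \cite[Corollary 4.3, with $p=1/2$]{Ti}
Let $R\geq 1$ be an integer. A product $\Omega=\Omega_1\times\cdots\times\Omega_m$
of symmetric subsets of $\Z$ is {\it $(R,K)$-admissible} if
$|\Omega|\le(KR)^m$, if $\max\Omega_i<mR$ for all $i$, and if
\begin{itemize}
\item for $i\le\kappa m$, $\Omega_i$ is a union of two intervals, is disjoint from
$[-R,R]$, and has at least $2R$ elements;
\item for $i>\kappa m$, $\Omega_i$ is an interval with at least $2R+1$ elements.
\end{itemize}
For $\eps>0$ and $K\ge1$ there is $L_0$ with the following property. For every
fixed $H$, for $m$ large and $R\le2^{(1-\eps)m}$, at most $e^{-Hm}|\Omega|$
points $p$ of an $(R,K)$-admissible set $\Omega$ satisfy
$\PP_y(|\ip yp|\le2\sqrt m)\ge L_0/R$.

\smallskip
For small $\kappa$, the vectors in (Q3) include all non-spread unit vectors.
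The event of (Q3) also contains the event that two columns are equal up to sign,
whose probability is $m(m-1)/N-O(m^4/N^2)$. Subtracting, and decreasing $\eta$,
we get
\begin{equation}\label{nonspread}
\PP\left(\begin{array}{c}\hbox{no two columns of $M$ are equal up to sign, and}\\
|Mv|\le\tau\hbox{ for some non-spread unit vector }v\end{array}\right)
\le C\Big(\tau+\frac1N\Big)e^{-\eta m}.
\end{equation}
\end{para}

\begin{Lemma}\label{fourier}
Let $a$ be spread and $s_0,\gamma>0$. Suppose that $|a|\le s_0e^{\gamma^2m}$ and
that
\begin{equation}\label{dioph}
\dist(\theta a/\pi,\Z^m)\ge\gamma\sqrt m\quad\hbox{whenever}\quad
2\pi\sqrt m/|a|\le|\theta|\le1/s_0 .
\end{equation}
Then, for every unit vector $u$ and every $s\ge s_0$,
$$\EE_y\big[(1+\ip yu^2)\,\one_{|\ip ya|\le s}\big]\le Cs/|a| .$$
\end{Lemma}

\proof Put $S(\theta)=\sum_j\sin^2(\theta a_j)$. Expand $\ip yu^2$, and use
$|\cos x|\le e^{-\frac12\sin^2x}$ and $(\sum_j|u_j\sin\theta a_j|)^2\le S$. This gives
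$$\big|\EE_y[(1+\ip yu^2)e^{i\theta\ip ya}]\big|
\le2e^{-S/2}+Se^{-(S-2)/2}\le Ce^{-S/4}.$$
Majorizing the indicator by a Fej\'er kernel, we bound the expectation by
$Cs\int_{|\theta|\le1/s_0}e^{-S/4}d\theta$. In the range of \eqref{dioph} one
has $S\ge4\gamma^2m$, so this range contributes at most
$2e^{-\gamma^2m}/s_0\le2/|a|$ to the integral.

Let $I$ be the set of the $\ell\ge\kappa m$ indices with
$|a_j|\ge\kappa|a|/\sqrt m$. By convexity,
$e^{-S/4}\le\ell^{-1}\sum_{j\in I}\exp(-\frac\ell4\sin^2\theta a_j)$. The integral
of each term over $|\theta|\le2\pi\sqrt m/|a|$ is at most
$C(\sqrt m/|a|+1/|a_j|)/\sqrt\ell\le C/|a|$. \qed

For a vector $b$ with at most $m$ coordinates, define
$$\Phi(b)=\frac1m\sum_i|b_i|^{1/3}.$$
This function is subadditive, homogeneous of degree $1/3$, and satisfies
$\Phi(b)\le(|b|/\sqrt m)^{1/3}$. The next statement is a variant of the least
common denominator estimates of \cite{RV1,RV2}. We need it for $\Phi$, and with
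an explicit range.

\begin{Proposition}\label{lcd}
There is $\beta_0\in(0,1)$ with the following property. Fix $0<\beta\le\beta_0$ and
$k\ge1$, and put
$$\gamma=\beta/8K_0,\qquad D=\min\big(e^{\gamma^2m},\beta^{-m/2k}\big).$$
With probability at least $1-e^{-cm}$, a random $(m-k)\times m$ matrix $A$
satisfies:
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\|A\|\le K_0\sqrt m$, and $\Phi(Av)\ge1/40$ for every non-spread unit
vector $v$;
\item $\Phi(Aa)>(\beta\sqrt m)^{1/3}$ for every $a\in\Z^m$ with
$\sqrt m\le|a|\le D$.
\end{enumerate}
\end{Proposition}

\proof For a unit vector $v$, the Paley--Zygmund inequality gives
$\PP_y(|\ip yv|\ge\frac12)\ge\frac3{16}$. Hence $\Phi(Av)\ge1/20$ with
probability at least $1-e^{-c'm}$, for an absolute $c'>0$. A non-spread unit
vector lies within $\kappa$ of a vector with at most $\kappa m$ non-zero
coordinates. So, for small $\kappa$, these vectors have a $4\kappa$-net of size at
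most $e^{c'm/2}$. If also $(4K_0\kappa)^{1/3}\le1/40$, a union bound gives (a).

Suppose that (a) holds and (b) fails, and let $a$ be a shortest vector violating
(b). Then $\Phi(Aa/|a|)\le\beta^{1/3}<1/40$, so $a$ is spread. We claim that $a$
satisfies \eqref{dioph} with $s_0=\beta\sqrt m$. Otherwise
$|\theta a/\pi-p|<\gamma\sqrt m$ for some $p\in\Z^m$ and some $\theta$ in that
range. Then $\sqrt m\le|p|<|a|$ and
$$\Phi(Ap)\le|\theta|^{1/3}\Phi(Aa)+(K_0\gamma\sqrt m)^{1/3}
\le1+\tfrac12(\beta\sqrt m)^{1/3}\le(\beta\sqrt m)^{1/3},$$
contrary to the choice of $a$.

It therefore suffices to take a union bound over those $a\in\Z^m$ with
$\sqrt m\le|a|\le D$ which are spread and satisfy \eqref{dioph}. For such an $a$,
Lemma \ref{fourier} gives $\EE_y\exp(-|\ip ya/s_0|^{1/3})\le Cs_0/|a|$. By
Markov's inequality and the independence of the rows,
$$\PP\big(\Phi(Aa)\le s_0^{1/3}\big)\le e^m\,(C\beta\sqrt m/|a|)^{m-k}.$$
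For $R\ge1$ there are at most $(CR)^m$ integral vectors with
$R\sqrt m\le|a|<2R\sqrt m$. They contribute at most
$(C\beta)^m(D/\beta)^k\le\beta^{-k}(C\sqrt\beta)^m$. We sum over $O(m)$ dyadic
values of $R$ and take $\beta_0$ small. \qed

\begin{Corollary}\label{macro}
There are $c_0>0$ and $C_0\ge1$ such that, with probability at least $1-e^{-cm}$,
a random $(m-3)\times m$ matrix $A$ has rank $m-3$ and the following property.
If $\pi_A$ is the orthogonal projection onto $\ker A$, then
$$\PP_y\big(|\ip yv|\le2s(1+|\pi_Ay|)\big)\le C_0s$$
for every unit vector $v\in\ker A$ and every $s\ge e^{-c_0m}$.
\end{Corollary}

\proof The rank is given by (Q1) with $t=0$. Apply Proposition \ref{lcd} with
$\beta=\beta_0$ and $k=3$, and write $D=e^{c_0m}$. By (a), every unit vector
$v\in\ker A$ is spread. It satisfies \eqref{dioph} with $s_0=1/D$, since a point
$p\in\Z^m$ within $\gamma\sqrt m$ of $\theta v/\pi$ would violate (b). Summing
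Lemma \ref{fourier} over an orthonormal basis of $\ker A$, we get
$$\PP_y\big(1+|\pi_Ay|\ge R,\ |\ip yv|\le4Rs\big)\le Cs/R .$$
Now sum over $R=1,2,4,\dots$ \qed

The following result is contained in the proof of \cite[Theorem A]{Ti}. For
completeness, we derive it from (Q4) by Tikhomirov's rounding argument.

\begin{Proposition}\label{tikh}
For $0<\eps<1/2$ there is $L\ge1$ such that, with probability at least
$1-3^{-m}$, every spread unit vector $v$ in the kernel of a random
$(m-1)\times m$ matrix $A$ satisfies
$$\PP_y(|\ip yv|\le s)\le Ls\quad\hbox{for all }s\ge2^{-(1-\eps)m}.$$
\end{Proposition}

\proof Suppose that $\|A\|\le K_0\sqrt m$ and that $v$ violates the inequality.
There is then a largest dyadic $\tau\ge2^{-(1-\eps)m}$ with
$\PP_y(|\ip yv|\le\tau)>L\tau/2$. Thus $\tau<2/L$, and
$\PP_y(|\ip yv|\le s)\le Ls$ for all $s\ge\tau$.

Put $z=\sqrt m\,v/\tau$. Round its coordinates independently to adjacent
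integers, getting $p\in\Z^m$ with mean $z$. For fixed $y$, Chebyshev's inequality
shows that $|\ip y{p-z}|>\sqrt m$ with probability at most $1/4$. Hoeffding's
inequality shows that the mean of $e^{-\ip yp^2/m}$ is at most
$3e^{-\ip yz^2/4m}$. By Markov's inequality, some outcome $p$ satisfies both
\begin{equation}\label{round}
\PP_y(|\ip yp|\le2\sqrt m)\ge L\tau/4\qquad\hbox{and}\qquad
\EE_y\,e^{-\ip yp^2/m}\le CL\tau .
\end{equation}
Moreover $|Ap|=|A(p-z)|\le K_0m$.

Let $R=\lfloor\kappa/2\tau\rfloor$, which is at least $2$ for $L$ large. Then
$|p|\le CR\sqrt m$, and $|p_i|>R$ on a set $I$ of $\lfloor\kappa m\rfloor$
indices. Put $k_i=\lceil|p_i|/R\rceil+1$, so that $\sum k_i\le Cm$ and $k_i<m$.
Let $\Omega_i=[-k_iR,k_iR]\cap\Z$, with $[-R,R]$ removed when $i\in I$. Up to the
order of the factors, $\prod\Omega_i$ is $(R,K)$-admissible for an absolute $K$.
It contains $p$, and there are at most $C^m$ choices of $I$ and $(k_i)$.

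Take $L\ge16L_0/\kappa$. By (Q4) and the first inequality of \eqref{round}, $p$
lies in a set of at most $e^{-Hm}(C/\tau)^m$ vectors which does not depend on $A$.
For a fixed $p$ satisfying the second inequality,
$\PP(|Ap|\le K_0m)\le e^{K_0^2m}(CL\tau)^{m-1}$. Since $1/\tau\le2^m$, the product
of these two bounds is at most $8^{-m}$ when $H$ is large. There are at most $m$
values of $\tau$. \qed

\section{Proof of Theorem C}\label{SC}

We first treat matrices with one row fewer, for which there is an exponential
saving. For $\rho=0$, compare the estimate for linear dependence in \cite{Xi}.

\begin{Lemma}\label{rect}
Let $A$ be a random $(m-1)\times m$ matrix and let $0\le\rho\le1/2m$. The
probability that $s(A)\le\rho$ while no two rows of $A$ are equal up to sign is
at most
$$Cm^4\rho^2+Cm(\rho+1/N)e^{-cm}.$$
\end{Lemma}

\proof For each set of $m-2$ columns, choose a unit vector $u\in\R^{m-1}$
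orthogonal to them and depending only on them. If $s(A)\le\rho$, one of these
vectors satisfies $|A^Tu|\le2m\rho$. This is clear if the rank is less than
$m-2$. Otherwise, take the $m-2$ columns of maximal volume $V$. For any other
column $b$, the Cauchy--Binet formula gives
$$V^2\ip ub^2\le\det AA^T\le s(A)^2\,m^2V^2 .$$

Suppose that $u$ is spread. Apply Proposition \ref{tikh} in dimension $m-1$ with
$\eps=1/4$. The two remaining columns are independent of $u$, so this case has
probability at most $Cm^2(m^2\rho^2+2^{-3m/2}+3^{-m})$.

Suppose that $u$ is not spread. Consider the two square matrices obtained from
$A^T$ by deleting its first row or its last row. If one of them has no two
columns equal up to sign, we use \eqref{nonspread}. Otherwise each has such a pair
of columns. The two pairs differ, by the hypothesis on the rows of $A$, and this
has probability $O(m^4/N^2)$. \qed

The next lemma is the main step. It says that two random points of a projection
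of $Q$ rarely span a plane close to many other points.

Let $x_1,\dots,x_m$ be the rows of $M$. Let $v_i$ be a unit vector orthogonal to
the rows other than $x_i$, and depending only on the set of these rows. Let $A$
consist of the rows $x_4,\dots,x_m$, and call $A$ {\it good} if it satisfies the
conclusion of Corollary \ref{macro}. Put
$$\Delta=e^{-c_1m},\qquad\rho_0=e^{-c_2m},\qquad
G=\{y\in Q\mid|\pi_Ay|\ge\rho_0\},$$
where $c_1=\min(c_0,1/4)$ and $c_2>0$ is a sufficiently small absolute constant.
For $\tau\ge0$, define
$$X=\PP_y\big(y\in G,\ |\ip y{v_3}|\le\tau\big)$$
if $A$ is good and $x_1,x_2\in G$, and $X=0$ otherwise.

\begin{Lemma}\label{highlow}
If $\max(2\tau,1/N)\le\delta\le\Delta$, then
$\ \PP(X>2C_0\delta)\le C/(N\delta)+e^{-cm}$.
\end{Lemma}

\proof Fix a good $A$. Put $z(y)=\pi_Ay/(1+|\pi_Ay|)$, which lies in the unit ball
of the three-dimensional space $\ker A$. For $w\in\ker A$, define
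$$F_s(w)=s^{-1}\,\PP_y\big(y\in G,\ |\ip{z(y)}w|\le s\big).$$
Since $A$ is good, $F_\Delta(w)\le C_0$ whenever $|w|\ge1/2$.

Let $w$ be a standard Gaussian vector of $\ker A$. Suppose that $X>2C_0\delta$, and
consider the vectors
$$w=\lambda v_3+\zeta,\qquad\tfrac12\le\lambda\le1,\quad\zeta\perp v_3,\quad
|\zeta|\le\delta/2 .$$
They form a set of Gaussian measure at least $c\delta^2$. For such a $w$, one has
$|\ip{z(y)}w|\le\delta$ for $y=x_1$, for $y=x_2$, and for every $y$ counted by $X$.
In particular $F_\delta(w)>2C_0\ge2F_\Delta(w)$. Integrating over $x_1$, $x_2$ and
$w$, we obtain
$$c\delta^2\,\PP(X>2C_0\delta\mid A)\le
\EE_w\big[\one_{F_\delta\ge2F_\Delta}\,(\delta F_\delta)^2\big]
\le4\delta^2\,\EE_w(F_\delta-F_\Delta)^2 .$$

It remains to bound the last expectation, on average over the good $A$. Let
$\psi=\delta^{-1}\one_{[-\delta,\delta]}-\Delta^{-1}\one_{[-\Delta,\Delta]}$. With
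$y,y'$ independent,
$$\EE_w(F_\delta-F_\Delta)^2=\EE_{y,y'}\big[\one_{y,y'\in G}\,J(z(y),z(y'))\big],$$
where $J(z,z')=\EE_w\,\psi(\ip zw)\psi(\ip{z'}w)$. Let $d=|z\wedge z'|$. We claim that
\begin{equation}\label{kernel}
|J(z,z')|\le C\min\Big(\frac1{\delta|z|},\ \frac1d,\ \frac{\Delta^2}{d^3}\Big).
\end{equation}
The first bound follows from $\|\psi\|_\infty\le1/\delta$ and $\|\psi\|_1\le4$. If
$d>0$, the pair $(\ip zw,\ip{z'}w)$ has density $(2\pi d)^{-1}e^{-q/2}$, where $q$ is
a positive quadratic form with $q\le4\Delta^2/d^2$ on $[-\Delta,\Delta]^2$. This
gives the second bound. As $\int\psi=0$, we may replace $e^{-q/2}$ by
$e^{-q/2}-1$, which gives the third.

By the first bound, the pairs $y'=\pm y$ contribute at most
$$\frac C{N\delta}\ \EE\big[\one_{A\ {\rm good},\ y\in G}\,(1+|\pi_Ay|^{-1})\big].$$
This is at most $C/(N\delta)$, by (Q2) and the choice of $c_2$.

For the other pairs in $G$, the $(m-1)\times m$ matrix formed by $A,y,y'$ has no two
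rows equal up to sign. Let $\rho$ be its least singular value. Then
$\rho\le|\pi_Ay\wedge\pi_Ay'|/|\pi_Ay|$, so $d\ge\rho\rho_0/4m$. Also
$|z(y)|\ge\rho_0/2$. By \eqref{kernel},
$$|J|\le C(m/\rho_0)^3\min\big(N,\ 1/\rho,\ \Delta^2/\rho^3\big).$$
The minimum is at most $\Delta$ when $\rho>\Delta^{1/3}$. For smaller $\rho$, we
apply Lemma \ref{rect} at the dyadic scales between $1/N$ and $2\Delta^{1/3}$. These
pairs therefore contribute at most
$$C(m/\rho_0)^3\big(\Delta+m^4\Delta^{1/3}+m^2e^{-cm}\big).$$
This is exponentially small when $c_2$ is small enough. \qed

\noindent{\sc Proof of Theorem C: \ }
By (Q1) we may assume that $t\le2^{-m/2}$. Fix a small $\eps>0$, and let $L$ be
given by Proposition \ref{tikh}. Put
$$\tau=t/\kappa,\qquad\delta_0=\max(2\tau,1/N),\qquad
q=L\max(\tau,2^{-(1-\eps)m}).$$
Let ${\cal E}_i$ be the event that $|\ip{x_i}{v_i}|\le\tau$ and
$\PP_y(|\ip y{v_i}|\le\tau)\le q$.

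Suppose that $M$ is reduced and that $|M^Tu|\le t/\sqrt m$ for a unit vector $u$.
By \eqref{nonspread}, applied to $M$ and to $M^T$, we may assume that $u$ is spread
and that every unit vector $v$ with $|Mv|\le\tau$ is spread. This costs
$O(\delta_0)$ in probability. Since $\ip{M^Tu}{v_i}=u_i\ip{x_i}{v_i}$, there are at
least $\kappa m$ indices $i$ with $|Mv_i|=|\ip{x_i}{v_i}|\le\tau$. The corresponding
$v_i$ are spread. By Proposition \ref{tikh}, outside an event of probability
$m3^{-m}$, the event ${\cal E}_i$ holds for all these $i$. Averaging over triples of
rows, we bound the probability in Theorem C by
$$C\,\PP({\cal E}_1\cap{\cal E}_2\cap{\cal E}_3)+C\delta_0 .$$

If an event ${\cal B}$ does not depend on $x_i$, then
$\PP({\cal B}\cap{\cal E}_i)\le q\,\PP({\cal B})$. Apply this to the event that $A$
is not good, and to the three events that $A$ is good and $x_j\notin G$, for
$j=1,2,3$. Each of them is independent of one of $x_1,x_2,x_3$, and has probability
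at most $e^{-cm}$ by Corollary \ref{macro} and (Q2). Hence
$$\PP({\cal E}_1\cap{\cal E}_2\cap{\cal E}_3)\le4qe^{-cm}+\EE[X\one_{X\le q}].$$
One has $q\le\Delta$ and $q/\delta_0\le L2^{\eps m}$. Summing Lemma \ref{highlow}
over the values $\delta=2^j\delta_0\le q$, we get
$$\EE[X\one_{X\le q}]\le C\delta_0+\frac{C(\eps m+\log L+1)}N+Cqe^{-cm}.$$
For $\eps$ small and $m$ large, $qe^{-cm}\le\delta_0$. The probability in Theorem C
is thus at most $Ct+C\eps m/N$ for $m\ge m(\eps)$, with $C$ independent of $\eps$.
\qed

\section{The margin of a chamber}\label{SB}

By Schl\"afli's bound, a linear subspace of dimension $k$ meets at most
$S_k=2\sum_{i<k}\binom{N/2-1}i$ chambers. One has $S_{k-1}\le(3m/N)S_k$ for $k\le m$.
Together with \eqref{count}, this gives
\begin{equation}\label{schl}
S_{m-j}\le C\Big(\frac{3m}N\Big)^jT\qquad\hbox{and}\qquad
\frac{(N/2)^{m-1}}{(m-1)!}\le CT .
\end{equation}
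We use \eqref{count} only through these inequalities (see Remark \ref{nbc}).

\begin{para}\label{sorted} Reduction to the chambers of $\R^m$. \rm
The group $W$ of signed permutations acts on the chambers of $\R^m$. It is generated
by $m^2$ reflections, and $\rmcr$ has the same interior as one of its Weyl chambers.
A chamber which meets a mirror is fixed by the corresponding reflection. Following a
generic segment, one deduces that the stabilizer of a chamber is transitive on the
Weyl chambers that it meets. So the chambers of $\rmcr$ correspond bijectively to the
orbits of $W$. A free orbit has a member contained in the interior of $\rmcr$.

Let $\omega\in W$ have a fixed space of codimension $j\ge1$. Then $\omega$ is a product
of $j$ reflections. A chamber fixed by $\omega$ meets its fixed space, by convexity.
By \eqref{schl}, the number of pairs $(\omega,\alpha)$ with $\omega\ne1$ and
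$\omega\alpha=\alpha$ is at most $\sum_{j\ge1}m^{2j}S_{m-j}=o(T)$. By Burnside's lemma,
there are $(1+o(1))T/|W|$ orbits, and all but $o(T/|W|)$ of them are free. It is
therefore enough to prove Theorems A and B for the chambers of $\R^m$.
\end{para}

From now on, $\alpha$ is a uniformly random chamber of $\R^m$, and $g,g'$ are standard
Gaussian vectors of $\R^m$, all three being independent. We write $\sigma_y$ for the
sign of $\ip y\cdot$ on $\alpha$. Thus $P(\alpha)$ is defined by the inequalities
$\sigma_y\ip ya\ge1$, and its distance to the origin is $1/r(\alpha)$. We say that a
bound involving $K$ holds {\it typically} if, for every $\eps>0$, some $K\geq 1$ makes
it true with probability at least $1-\eps$ for all large $m$.

Let $\Pi=(\ip g\cdot,\ip{g'}\cdot):\R^m\to\R^2$. Let $\theta(\alpha)$ be the angle of the
plane cone $\Pi(\alpha)$, truncated at $\pi$, and let $\diam(\alpha)$ be the angular
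diameter of $\alpha$.

\begin{Lemma}\label{small}
The quantities $\PP(g^\perp\cap\alpha\ne\emptyset)$, $\EE\,\diam(\alpha)$ and
$\EE\,\theta(\alpha)$ are $O(m/N)$.
\end{Lemma}

\proof By \eqref{schl}, any hyperplane meets a proportion $O(m/N)$ of the chambers. The
hyperplane $g^\perp$ meets a given $\alpha$ with probability at least
$\diam(\alpha)/\pi$. For fixed $\Pi$, the preimage of a uniformly random line through
the origin of $\R^2$ meets $\alpha$ with probability at least $\theta(\alpha)/\pi$. \qed

We discard the event that $g^\perp$ meets $\alpha$, and replace $\alpha$ by $-\alpha$ if
necessary. Almost surely, $\ip g\cdot$ is then positive on $\bar\alpha-\{0\}$. We call
such a chamber {\it positive}. We may also assume that $\diam(\alpha)\le m^2/N$ and
$\|\Pi\|\le m$, so that
\begin{equation}\label{const}
|\Pi(a)-\Pi(a')|\le m^3/N\quad\hbox{for all unit vectors }a,a'\in\bar\alpha .
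\end{equation}

\begin{Proposition}\label{lowmargin}
For fixed $s>0$, one has $\PP(r(\alpha)\le s/N)\le Cs+o(1)$.
\end{Proposition}

\proof Fix a generic $g$, and let $\alpha$ be positive. The function $\ip g\cdot$ attains
its minimum on $P(\alpha)$ at a vertex $a$. By linear programming duality, there are
independent $x_1,\dots,x_m\in Q$ with
$$\sigma_{x_i}\ip{x_i}a=1\qquad\hbox{and}\qquad
g=\sum_i\lambda_i\sigma_{x_i}x_i,\quad\lambda_i\ge0 .$$
As $g$ is generic, no $\lambda_i$ vanishes. So the $m$ walls $x_i^\perp$ determine the
signs $\sigma_{x_i}$, hence the point $a$, hence $\alpha$.

The matrix with rows $x_i$ is invertible, and therefore reduced. It maps $a$ to a vector
of norm $\sqrt m$, and $|a|\ge1/r(\alpha)$. Its least singular value is thus at most
$\sqrt m\,r(\alpha)$. By Theorem C and \eqref{schl}, the number of positive chambers with
$r(\alpha)\le s/N$ is at most
$$\frac{(N/2)^m}{m!}\cdot\frac{Cms+o(m)}N\le(Cs+o(1))\,T .$$
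\qed

\begin{para}\label{basis} The basis of a chamber. \rm
Let $h>0$, and let $\alpha$ be a positive chamber for which the polytope
$\{a\in P(\alpha)\mid\ip ga=h\}$ is not empty. Let $a_h$ be a vertex minimizing
$\ip{g'}\cdot$ on it. As above, almost surely there are $x_1,\dots,x_{m-1}\in Q$, forming
with $g$ a basis of $\R^m$, such that
\begin{equation}\label{dual}
\sigma_{x_i}\ip{x_i}{a_h}=1\qquad\hbox{and}\qquad
g'=\sum_i\lambda_i\sigma_{x_i}x_i+\mu g,\quad\lambda_i>0 .
\end{equation}
Let $A_h(\alpha)$ be the matrix with rows $x_i$, defined up to the order and the signs of
its rows. Given $g,g',h$, this matrix determines the signs $\sigma_{x_i}$, hence $a_h$,
hence $\alpha$. With \eqref{schl}, this injectivity gives the following {\it transfer
principle}. Let ${\cal E}$ be a property of triples $(A,g,g')$ which is unaffected by
permutations and sign changes of the rows. Then
\begin{equation}\label{transfer}
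\PP\big(A_h(\alpha)\hbox{ is defined and }(A_h(\alpha),g,g')\in{\cal E}\big)
\le C\,\PP\big((A,g,g')\in{\cal E}\big),
\end{equation}
where, on the right, $A$ is a random $(m-1)\times m$ matrix independent of $g,g'$. The
level $h$ is allowed to depend on $g$ and $g'$.

Let $v$ be the unit vector of $\ker A_h(\alpha)$ with $\ip gv>0$. For a fixed matrix,
$a_h/h$ tends to $v/\ip gv$ as $h\to\infty$. There are finitely many matrices and
chambers. So we can choose $h=h(g,g')$ so large that, for every positive $\alpha$, the
matrix $A_h(\alpha)$ is defined and $v\in\bar\alpha$. We denote this matrix by
$A(\alpha)$.
\end{para}

\begin{Proposition}\label{slack}
Typically, every $a\in\alpha$ satisfies
$$\Phi(A(\alpha)\,a)\le K\,(|a|/N)^{1/3}\qquad\hbox{and}\qquad
|a|_1\ge\tfrac12\kappa^2\sqrt m\,|a| .$$
\end{Proposition}

\proof Consider first a random $(m-1)\times m$ matrix $A$ independent of $g,g'$. With
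probability $1-o(1)$, its kernel is spanned by a spread unit vector $v$, by (Q1) and
Proposition \ref{lcd}(a). Given $A$, the vector $\Pi(v)$ is a standard Gaussian vector
of $\R^2$.

Let $n_i$ be a unit normal to $g$ and to the rows other than $x_i$. The coefficient of
$x_i$ in the expansion of $g'$ in the basis $x_1,\dots,x_{m-1},g$ has absolute value
$\lambda_i=|\ip{g'}{n_i}|/|\ip{x_i}{n_i}|$. Since $\EE\ip{x_i}{n_i}^2=1$, and since
$\ip{g'}{n_i}$ is a standard Gaussian variable given $A$ and $g$, the mean of
$\lambda_i^{-1/2}$ is bounded.

By \eqref{transfer} and Lemma \ref{small}, the following therefore holds typically for
$A(\alpha)$: the vector $v$ is spread, and
$$|\Pi(v)|\le K,\qquad\ip gv\ge1/K,\qquad\sum_i\lambda_i^{-1/2}\le Km,\qquad
\theta(\alpha)\le Km/N .$$
Let $a\in\alpha$. Pairing \eqref{dual} with $v$ gives $\mu=\ip{g'}v/\ip gv$. Pairing it
with $a$, and using \eqref{const}, we get
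$$\sum_i\lambda_i|\ip{x_i}a|=\frac{\det(\Pi(v),\Pi(a))}{\ip gv}
\le\frac{|\Pi(v)|\,|\Pi(a)|\,\theta(\alpha)}{\ip gv}\le2K^4\,\frac{m|a|}N .$$
By H\"older's inequality,
$$\sum_i|\ip{x_i}a|^{1/3}\le\Big(\sum_i\lambda_i|\ip{x_i}a|\Big)^{1/3}
\Big(\sum_i\lambda_i^{-1/2}\Big)^{2/3}\le2K^2m\,(|a|/N)^{1/3}.$$
This is the first assertion, after renaming $K$. The second follows from
$|v|_1\ge\kappa^2\sqrt m$ and $\diam(\alpha)\le m^2/N$. \qed

\noindent{\sc Proof of Theorem B: \ }
The lower bound on $r(\alpha)$ is Proposition \ref{lowmargin}. For the upper bound, take
a unit vector $a\in\alpha$ realizing $r(\alpha)$. Then
$\Phi(A(\alpha)a)\ge\frac12r(\alpha)^{1/3}$, so $r(\alpha)\le8K^3/N$ by Proposition
\ref{slack}. The second part of that proposition gives
$$\tfrac12\kappa^2\sqrt m/r(\alpha)\le w(\alpha)\le\sqrt m/r(\alpha).$$
\qed

\section{Proof of Theorem A}\label{SA}

By Proposition \ref{slack}, it is enough to show that the least Euclidean norm of an
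integral point of $\alpha$ typically has the order $\sqrt m\,N$.

\begin{para}\label{upper} The upper bound. \rm
We use the following form of Spencer's theorem \cite{Sp}. It is obtained by applying
that theorem to every set of columns and using the rounding theorem of \cite{LSV}.
{\sl For every $K'$ there is $\Lambda\ge1$ with this property: if $Y\subset Q$ has at
most $K'm$ elements and $b\in\R^m$, then some $a\in\Z^m$ satisfies $|a-b|_\infty\le1$ and
$|\ip y{a-b}|\le\Lambda\sqrt m$ for all $y\in Y$.}

Let $a^*$ be the point of $P(\alpha)$ nearest to the origin. By Theorem B, typically
$|a^*|\le KN$. Up to sign, $a^*$ is independent of $g$. So, by \eqref{const}, typically
$1/K\le\ip ga\le K$ for all unit vectors $a\in\alpha$. Fix $K$ accordingly, and take
$h=K^2N$. Then $\lambda a^*$ lies on the level $\ip g\cdot=h$ for some $\lambda\ge1$.
Hence $A_h(\alpha)$ and $a_h$ are defined, and
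$$N\le|a_h|\le K^3N .$$

Let $Y=\{y\in Q\mid|\ip y{a_h}|\le\sqrt m\}$. For an $(m-1)\times m$ matrix $A$, let
$\nu(A)$ be the number of $y\in Q$ for which the square matrix formed by $A$ and $y$ is
reduced and has least singular value at most $\sqrt{2m}/N$. For random $A$, Theorem C
gives $\EE\,\nu(A)\le Cm$. Moreover, with probability $1-o(1)$, no two rows and no two
columns of $A$ are equal up to sign. By \eqref{transfer}, typically $A_h(\alpha)$ has the
latter property and $\nu(A_h(\alpha))\le(K'-2)m$ for a constant $K'$.

If $y\in Y$, the matrix formed by $A_h(\alpha)$ and $y$ maps $a_h$ to a vector of norm at
most $\sqrt{2m}$. So $y$ is counted by $\nu$, unless it is a row of $A_h(\alpha)$ up to
sign. Hence $|Y|\le K'm$.

Round $b=2\Lambda\sqrt m\,a_h$ to $a\in\Z^m$ as above. For $y\in Y$, one has
$$\sigma_y\ip yb\ge2\Lambda\sqrt m>|\ip y{a-b}| .$$
For $y\notin Y$, one has $\sigma_y\ip yb>2\Lambda m>m\ge|\ip y{a-b}|$. Thus $a\in\alpha$,
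and $|a|\le3\Lambda K^3\sqrt m\,N$.
\end{para}

For the lower bound, we extend Proposition \ref{lcd}(b) to vectors of length
$\sqrt m\,N$. The idea is to remove a few rows. If long solutions were common, the
remaining rows would admit so many of them that two would have a short difference.

\begin{Proposition}\label{long}
There is an absolute constant $\beta\in(0,1)$ such that, with probability $1-o(1)$, a
random $(m-1)\times m$ matrix $A$ admits no $a\in\Z^m$ with
\begin{equation}\label{bad}
N/m\le|a|\le\sqrt m\,N\qquad\hbox{and}\qquad
\Phi(Aa)\le\tfrac12(\beta\sqrt m)^{1/3}.
\end{equation}
\end{Proposition}

\proof Choose $C_1$ such that every ball of radius $\sqrt m$ contains at most $C_1^m$
integral points. Choose $\beta\le\beta_0$ with $C_1\sqrt\beta\le1/8$. Then choose $k\ge2$
so large that $D=\beta^{-m/2k}$ in Proposition \ref{lcd}.

For $a\in\R^m$, let $n(a)$ be the number of $y\in Q$ with $|\ip ya|\le m^4$. If $a$
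satisfies \eqref{bad}, then $|\ip xa|\le m^4$ for every row $x$ of $A$. Each $y$ counted
by $n(a)$ then forms with $A$ a square matrix of least singular value at most
$m^{11/2}/N$. A random square matrix fails to be reduced with probability at most
$2m^2/N$. So, by Theorem C, the expected number of $y$ with this singular value bound is
$O(m^6)$. With probability $1-o(1)$, every solution of \eqref{bad} therefore has
$n(a)\le m^7$.

Let $A'$ consist of the first $m-k$ rows of $A$. With probability $1-o(1)$, it satisfies
Proposition \ref{lcd}, and $s(A')\ge1/m$ by (Q1). Fix such an $A'$, and put
$$\Sigma=\big\{a\in\Z^m\ \big|\ |a|\le\sqrt m\,N,\
\Phi(A'a)\le\tfrac12(\beta\sqrt m)^{1/3}\big\}.$$
The points of $\Sigma$ lie within $m^6$ of the $k$-dimensional space $\ker A'$. So
$\Sigma$ is covered by $O\big((\sqrt m\,N/D)^k\big)$ sets of diameter at most $D$. If
$a,a'\in\Sigma$ lie in the same set, then $\Phi(A'(a-a'))\le(\beta\sqrt m)^{1/3}$. By
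Proposition \ref{lcd}(b), this forces $|a-a'|<\sqrt m$. Hence
$$|\Sigma|=O\big(C_1^m(\sqrt m\,N)^k\beta^{m/2}\big)=O\big(m^{k/2}N^{k-3}\big).$$

Every solution of \eqref{bad} belongs to $\Sigma$. For a given $a\in\Sigma$ with
$n(a)\le m^7$, the other $k-1$ rows $x$ of $A$ all satisfy $|\ip xa|\le m^4$ with
probability at most $(m^7/N)^{k-1}$. The union bound over $\Sigma$ is
$O(m^{8k}N^{-2})=o(1)$. \qed

\begin{para}\label{lower} The lower bound. \rm
By \eqref{transfer}, the conclusion of Proposition \ref{long} holds for $A(\alpha)$ with
probability $1-o(1)$. Assume also the conclusions of Proposition \ref{slack} and of
Theorem B, with a constant $K$.

Let $a\in\alpha\cap\Z^m$. Then $a\in P(\alpha)$, so $|a|\ge1/r(\alpha)\ge N/m$. If we had
$|a|\le\beta\sqrt m\,N/8K^3$, Proposition \ref{slack} would give
$\Phi(A(\alpha)a)\le\frac12(\beta\sqrt m)^{1/3}$, and $a$ would satisfy \eqref{bad}.
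Therefore
$$|a|_1\ge\tfrac12\kappa^2\sqrt m\,|a|\ge\frac{\kappa^2\beta}{16K^3}\,m\,2^m .$$
Together with \ref{upper} and \ref{sorted}, this proves Theorem A. \qed
\end{para}

\section{Remarks and problems}\label{Srem}

\begin{Remark}\label{nbc}\rm
The inequalities \eqref{schl} need only $T\ge c\binom{N/2}{m-1}$, which can be deduced
from Section \ref{SC} without \cite{Xi}. Apply Lemma \ref{rect} with $\rho=0$ and Theorem
C with $t=0$. They show that almost every set $B$ of $m-1$ wall normals is independent,
that no proper subset of $B$ spans a further normal, and that $B$ spans at most $m$
further normals. Order the walls at random. With probability at least $1/3$, such a $B$
contains the least normal in its span, and then contains no broken circuit. By the
theorems of Whitney and Zaslavsky \cite{Za}, $T$ is the number of sets containing no
broken circuit.
\end{Remark}

\begin{Remark}\rm
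Two other conjectures are made in \cite[\S\,4]{HR}. Conjecture a) asserts that
$a_{\min}(\alpha)$ is unique; a counterexample with $m=12$ is known in game theory
\cite{Is}. Conjecture b) asserts that $|a_{\min}|_1$ is odd exactly for the chambers, and
it holds for a simple reason. An integral point of a wall has an even sum. If a generic
integral $a\in\rmcr$ has an even sum, then $|\ip ya|\ge2$ for all $y\in Q$, and
$a\ne(1,\dots,1)$. Subtracting $1$ from its first coordinate greater than $1$ gives a
smaller point of the same chamber.
\end{Remark}

\begin{Problem}\rm
Theorems A and B give orders of magnitude, and we have not obtained limit laws. The
inradius of the typical cell of a Poisson line process is exponentially distributed
\cite{Mi}. Does $2^mr(\alpha)/\sqrt{2\pi}$ converge in law to a standard exponential
variable? Does $r(\alpha)\,|a_{\min}(\alpha)|_1/m$ converge in probability to a constant?
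Is $a_{\min}(\alpha)$ unique for almost every chamber?
\end{Problem}

\begin{thebibliography}{GSW}\small

\bibitem[AV]{AV} N. Alon and V. H. V\~u, Anti-Hadamard matrices, coin weighing,
threshold gates, and indecomposable hypergraphs, {\it J. Combin. Theory Ser. A}
{\bf 79} (1997), 133--160.

\bibitem[CV]{CV} K. Chandrasekaran and S. Vempala, Integer feasibility of random
polytopes, arXiv:1111.4649.

\bibitem[CPZ]{CPZ} A. Cohen, C. Pohoata and D. Zakharov, A new upper bound for the
Heilbronn triangle problem, arXiv:2305.18253.

\bibitem[FHS]{FHS} M. Farber, J.-C. Hausmann and D. Sch\"utz, On the conjecture of
Kevin Walker, {\it J. Topol. Anal.} {\bf 1} (2009), 65--86.

\bibitem[Go]{Go} S. Gong, The Spielman--Teng bound with the optimal exponential rate,
arXiv:2612.05941.

\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, Incidence estimates for well spaced
tubes, {\it Geom. Funct. Anal.} {\bf 29} (2019), 1844--1863.

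\bibitem[H\aa]{Ha} J. H\aa stad, On the size of weights for threshold gates,
{\it SIAM J. Discrete Math.} {\bf 7} (1994), 484--492.

\bibitem[HR]{HR} J.-C. Hausmann and E. Rodriguez, The space of clouds in an Euclidean
space, arXiv preprint, July 2002; {\it Experiment. Math.} {\bf 13} (2004), 31--47.

\bibitem[HSW]{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete
random matrices, arXiv:2609.39463.

\bibitem[Is]{Is} J. R. Isbell, On the enumeration of majority games,
{\it Math. Tables Aids Comput.} {\bf 13} (1959), 21--28.

\bibitem[JSS]{JSS} V. Jain, A. Sah and M. Sawhney, Singularity of discrete random
matrices, {\it Geom. Funct. Anal.} {\bf 31} (2021), 1160--1218; arXiv:2010.06554.

\bibitem[KKS]{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a
random $\pm1$-matrix is singular, {\it J. Amer. Math. Soc.} {\bf 8} (1995), 223--240.

\bibitem[LSV]{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of
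set-systems and matrices, {\it European J. Combin.} {\bf 7} (1986), 151--160.

\bibitem[Mi]{Mi} R. E. Miles, Random polygons determined by random lines in a plane,
{\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 52} (1964), 901--907.

\bibitem[MTT]{MTT} S. Muroga, I. Toda and S. Takasu, Theory of majority decision
elements, {\it J. Franklin Inst.} {\bf 271} (1961), 376--418.

\bibitem[RV1]{RV1} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and
invertibility of random matrices, {\it Adv. Math.} {\bf 218} (2008), 600--633.

\bibitem[RV2]{RV2} M. Rudelson and R. Vershynin, Smallest singular value of a random
rectangular matrix, {\it Comm. Pure Appl. Math.} {\bf 62} (2009), 1707--1739.

\bibitem[Sp]{Sp} J. Spencer, Six standard deviations suffice,
{\it Trans. Amer. Math. Soc.} {\bf 289} (1985), 679--706.

\bibitem[Ti]{Ti} K. Tikhomirov, Singularity of random Bernoulli matrices,
{\it Ann. of Math.} {\bf 191} (2020), 593--634; arXiv:1812.09016.

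\bibitem[Xi]{Xi} X. Xie, Boolean threshold functions, neuron capacity, and memory
retrieval, arXiv:2609.29756.

\bibitem[Za]{Za} T. Zaslavsky, Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes, {\it Mem. Amer. Math. Soc.} {\bf 154} (1975).

\bibitem[Zu]{Zu} Yu. A. Zuev, Asymptotics of the logarithm of the number of threshold
functions of the algebra of logic, {\it Soviet Math. Dokl.} {\bf 39} (1989), 512--513.

\end{thebibliography}
\end{document}
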